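\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{setting}{Setting}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}

\title{Arithmetic progressions in self-affine tilings\\ with arbitrary expansion maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study arithmetic progressions in self-affine tilings of $\R^d$, with no hypothesis on the expansion map $Q$. We first show that the differences of arbitrarily long progressions lie in a discrete $Q$-invariant group. In particular, there are none if $Q$ is an irrational dilation, Pisot or not. Next, we characterize in every rank when a typical tiling of the hull contains an infinite progression. We deduce that a full-rank progression exists if and only if the tiling is limit-periodic, and if and only if it has pure discrete spectrum and $\det Q$ is rational. This extends a theorem of Nagai, Akiyama and Lee from self-similar to all self-affine tilings. Finally, we prove that it is undecidable whether some tiling of the hull contains a progression of rank one.
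\end{abstract}

\section{Introduction}

A tiling of $\R^d$ can be highly ordered without having a period. One way to express this order is spectral: the translation action on the hull has pure discrete spectrum. Another is geometric: the tiling is limit-periodic, so that almost every tile is repeated along some lattice, as in the chair tiling. A much weaker form of repetition is an infinite arithmetic progression, that is, the translates of a single tile by a non-zero discrete group. The rank of the group is called the rank of the progression.

Nagai, Akiyama and Lee \cite{NAL} compared these notions for self-affine tilings. Their main result \cite[Theorem 5.1]{NAL} treats the self-similar case $Q=\lambda I$. If $\lambda$ is irrational, there is no full-rank progression. If $\lambda$ is an integer, the existence of such a progression, limit-periodicity and pure discrete spectrum are equivalent. For other expansion maps they obtained separate implications under extra assumptions. They also excluded long one-dimensional progressions under Pisot-type assumptions. Their Section 6 asks the following questions.
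\begin{enumerate}
\item[(i)] Can an irrational non-Pisot factor allow arbitrarily long progressions with a fixed difference?
\item[(ii)] Does the hull of the table tiling contain a tiling without infinite progressions?
\item[(iii)] If all eigenvalues of $Q$ are integers, does pure discrete spectrum imply limit-periodicity?
\item[(iv)] Does a progression along a lattice $L$ imply pure discrete spectrum without the assumption $QL\subset L$?
\end{enumerate}
Related work concerns progressions with a free difference in Meyer sets \cite{KST} and progressions in one-dimensional substitutive sequences \cite{AGMNS,DG}. For substitutions assumed to live on a lattice, pure discrete spectrum was characterized by coincidences in \cite{LMS}.

In this article we treat all self-affine tilings. In Section \ref{sec_non}, we show that the differences of arbitrarily long progressions lie in a discrete $Q$-invariant group (Theorem \ref{thm_non}). Hence there are no such progressions unless the characteristic polynomial of $Q$ has a non-constant rational factor. The answer to (i) is therefore no.

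In Section \ref{sec_typ}, we deal with progressions of any rank. The tilings that have a progression in given directions either form a meagre set or fill the hull. We characterize the second case by partial limit-periodicity and by a spectral condition (Theorem \ref{thm_typ}). The answer to (ii) is yes, for almost every tiling.

Section \ref{sec_full} contains the main theorem (Theorem \ref{thm_main}): \emph{a self-affine tiling has a full-rank progression if and only if it is limit-periodic, and if and only if it has pure discrete spectrum and $\det Q$ is rational.} This answers (iii) and (iv) affirmatively.

One would like an equally explicit criterion for the existence of a rank-one progression somewhere in the hull. In Section \ref{sec_und}, we prove that no algorithmic criterion exists. We also prove that the decision problem \cite[Problem 2.14]{NAL} is undecidable already in the plane (Theorem \ref{thm_und}). Section \ref{sec_q} lists what remains open, and two auxiliary lemmas are proved in the Appendix.

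\section{Notation and known results}

We write $B_R$ for the closed ball of radius $R$ about the origin, and $\N=\{0,1,2,\dots\}$. The terminology for tiles, patches, substitutions and densities is that of \cite{NAL}.

\subsection{Tilings and substitutions}

\begin{setting}\label{setting}
$\calT$ is a self-affine tiling of $\R^d$, that is, a repetitive fixed point with finite local complexity (FLC) of a primitive substitution $\omega$. The expansion map $Q$ has all its eigenvalues outside the closed unit disc, and $p_Q$ is its characteristic polynomial.
\end{setting}

This setting is assumed in Sections 2--5. The hull $X$ of $\calT$ is compact, minimal and uniquely ergodic \cite{LMS,Sol}. We denote its invariant probability measure by $\mu$. Thus non-empty open sets have positive measure, and averages of continuous functions along van Hove sequences converge uniformly. All tilings in $X$ have the same finite patches up to translation; these patches are called legal. The boundaries of tiles are null sets \cite{Prag}.

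The map $\omega\colon X\to X$ is continuous and satisfies $\omega(\calS+y)=\omega(\calS)+Qy$. By minimality and unique ergodicity, it is onto and preserves $\mu$. Replacing $\omega$ by a power does not change $X$.

Let $\Xi$ be the set of return vectors, that is, of those $y$ for which $T$ and $T+y$ belong to $\calT$ for some tile $T$. It is relatively dense and $Q\Xi\subset\Xi$. Non-zero return vectors are bounded away from $0$, so a group contained in $\Xi$ is discrete. The group $M$ generated by $\Xi$ is finitely generated, by FLC. We say that $\calT$ has the Meyer property if, for some choice of reference points in the prototiles, the reference points of $\calT$ form a Meyer set.

For almost every $\calS\in X$, a unique tile $\tau(\calS)$ contains the origin. We encode the translate by $z$ of the $i$th prototile as $(e_i,z)$, where $e_i$ is the $i$th unit vector. Then $\tau$ is a bounded vector-valued function, and its translates generate the Borel $\sigma$-algebra modulo null sets.

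Let $L$ be a subgroup of $\R^d$. A character $\chi$ of $L$ is an \emph{eigenvalue} if some non-zero $f\in L^2(\mu)$ satisfies $f(\cdot+y)=\chi(y)f$ for all $y\in L$. We say that $L$ \emph{acts with pure discrete spectrum} if such functions span a dense subspace. For $L=\R^d$ this defines pure discrete spectrum of $\calT$. For a lattice $L$ it is an equivalent condition, since each character of a lattice has only countably many extensions to $\R^d$.

The facts below are standard in nature; for $L=\R^d$, the second is Solomyak's necessary condition for eigenvalues \cite[Theorem 4.3]{Sol}. We prove them in the Appendix.

\begin{lem}\label{lem_erg}
\begin{enumerate}
\item If $F\in L^1(\mu)$ and $C\subset X$ is measurable, then $\int_C F\circ\omega^n\,d\mu\to\mu(C)\int F\,d\mu$.
\item If $QL\subset L$ and $\chi$ is an eigenvalue for $L$, then $\chi(Q^ny)\to1$ for each $y$ in the group generated by $L\cap\Xi$.
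\item Let $L$ be discrete. If $\tau$ is an $L^2$-limit of functions, each invariant under a finite-index subgroup of $L$, then $L$ acts with pure discrete spectrum.
\end{enumerate}
\end{lem}

\subsection{Progressions and overlaps}

\begin{defi}
Let $L\neq\{0\}$ be a discrete subgroup of $\R^d$ and let $\calS\in X$. An \emph{$L$-progression} in $\calS$ is a subset $T+L=\{T+y\mid y\in L\}$ of $\calS$, where $T$ is a tile. It has \emph{full rank} if $L$ is a lattice. We set
\[
\Per_L(\calS)=\{T\in\calS\mid T+L\subset\calS\}.
\]
The tiling $\calS$ is \emph{limit-periodic along $L$} if there is a decreasing sequence of finite-index subgroups $L_n\subset L$ such that $\calS\setminus\bigcup_n\Per_{L_n}(\calS)$ has zero density. It is \emph{limit-periodic} if this holds for some lattice $L$.
\end{defi}

A progression of patches contains a progression of tiles, so it is enough to consider tiles. By compactness, $\{T+kx\mid 0\le k\le n\}$ is legal for all $n$ if and only if some tiling in $X$ contains $T+\Z x$. A full-rank progression in one tiling of $X$ yields one in every tiling of $X$ \cite[Lemmas 2.4 and 2.5]{NAL}.

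Following \cite{Sol}, we call $(T+y,S)$ an \emph{$L$-overlap} if $T,S\in\calT$, $y\in L$, and the interiors of $T+y$ and $S$ meet. We use the same name for translates of such pairs. The overlap \emph{leads to a coincidence} if $\omega^n(T+y)$ and $\omega^n(S)$ share a tile for some $n$. We say that $L$ has \emph{finitely many overlaps} if there are finitely many $L$-overlaps up to translation.

\section{The non-existence of long progressions}\label{sec_non}

Let $r(Q)$ be the largest degree of a monic divisor of $p_Q$ with rational coefficients.

\begin{thm}\label{thm_non}
There is a discrete subgroup $\Gamma\subset M$ with $Q\Gamma\subset\Gamma$ such that each $x\in M\setminus\Gamma$ has only finitely many integer multiples in $\Xi$. Consequently:
\begin{enumerate}
\item if a tiling in $X$ contains an $L$-progression, then $L\subset\Gamma$, and the rank of $L$ is at most $r(Q)$;
\item if $r(Q)=0$, then for each non-empty finite patch $\calP$ and each $x\ne0$ there is an $n$ such that $\bigcup_{k=0}^n(\calP+kx)$ is not legal.
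\end{enumerate}
\end{thm}

\begin{rem}
We have $r(Q)=0$ exactly when every eigenvalue of $Q$ has a Galois conjugate that is not an eigenvalue. This holds for $Q=\lambda I$ with any irrational $\lambda$, and it holds under the hypotheses of \cite[Theorems 3.1 and 3.6]{NAL}. The bound on the rank is attained by the product of $r$ period doubling tilings with any self-affine tiling whose expansion map $Q'$ has $r(Q')=0$.
\end{rem}

Fix an isomorphism $\phi\colon M\to\Z^m$; this is an address map in the sense of Lagarias \cite{Lag}. Let $A$ be the integer matrix with $\phi(Qy)=A\phi(y)$. Lagarias and Pleasants \cite[Theorem 7.1]{LP} showed that address maps of linearly or densely repetitive Delone sets are asymptotically linear. We need the same conclusion under unique ergodicity alone.

\begin{lem}\label{lem_lin}
There is a linear map $\ell\colon\R^d\to\R^m$ such that $\phi(y)-\ell(y)=o(\|y\|)$ as $y\to\infty$ in $\Xi$.
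\end{lem}

\begin{proof}
Extend $\phi$ to a group homomorphism $\R^d\to\R^m$, which is possible because $\R^m$ is divisible. Choose a point $c(T)$ in each tile, compatibly with translations. Let $\psi\ge0$ be smooth, compactly supported, and positive on a ball about $0$ whose radius exceeds the diameters of the tiles. For $\calS\in X$ set
\[
F_\calS(z)=\frac{\sum_{T\in\calS}\psi(z-c(T))\,\phi(c(T))}{\sum_{T\in\calS}\psi(z-c(T))}.
\]
Then $F_{\calS+w}(z+w)=F_\calS(z)+\phi(w)$. So the derivative $G(\calS)=DF_\calS(0)$ satisfies $G(\calS-z)=DF_\calS(z)$. It depends only on the tiles near the origin, and hence is continuous on $X$. Put $\ell=\int G\,d\mu$ and $F=F_\calT$. By FLC, there is a constant $C$ with $\|F(c(T))-\phi(c(T))\|\le C$ for all $T\in\calT$.

Let $\e>0$, and let $F_R(z)$ be the average of $F$ over $z+B_R$. By unique ergodicity, there is an $R$ with $\|DF_R-\ell\|\le\e$ everywhere. Also $\|F_R-F\|\le R\|G\|_\infty$. Writing $y\in\Xi$ as $c(T+y)-c(T)$, we obtain
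\[
\|\phi(y)-\ell(y)\|\le\e\|y\|+2R\|G\|_\infty+2C.\qedhere
\]
\end{proof}

\begin{proof}[The proof for Theorem \ref{thm_non}]
Set
\[
\Gamma=\{y\in M\mid\phi(y)=\ell(y)\}.
\]
This group is discrete, because $\|\ell(y)\|\ge1$ for its non-zero elements. Since $Q\Xi\subset\Xi$, Lemma \ref{lem_lin} gives $A\ell(y)-\ell(Qy)=o(\|y\|)$ on the relatively dense set $\Xi$. Thus $A\ell=\ell Q$, and so $Q\Gamma\subset\Gamma$.

If $x\in M$ and $nx\in\Xi$ for infinitely many $n$, then $n(\phi(x)-\ell(x))=o(|n|)$ along these $n$. Hence $x\in\Gamma$.

The characteristic polynomial of $Q$ on the real span of $\Gamma$ has integer coefficients and divides $p_Q$. So the rank of $\Gamma$ is at most $r(Q)$. Both consequences follow, since a legal progression with $n+1$ terms and difference $x$ gives $x,2x,\dots,nx\in\Xi$.
\end{proof}

\begin{lem}\label{lem_meyer}
If $M$ is a lattice, then $\Gamma=M$. If $M$ is a lattice, or more generally if $\calT$ has the Meyer property, then $\Gamma$ has finitely many overlaps.
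\end{lem}

\begin{proof}
If $M$ is a lattice, then $\phi$ is the restriction of a linear map, so $\phi=\ell$ on $M$. On a Meyer set, an address map is at bounded distance from a linear map \cite[Theorem 3.1]{Lag}. So in both cases $\phi-\ell$ is bounded on $\Xi$.

Take two $\Gamma$-overlaps $(T+y,S)$ and $(T'+y',S')$ with $T'=T+v$ and $S'=S+w$, where $v,w\in\Xi$. Their relative positions differ by $z=v-w+y'-y\in M$. Both $z$ and $\phi(z)-\ell(z)$ are uniformly bounded. Hence $\phi(z)\in\Z^m$ takes only finitely many values, and so does $z$.
\end{proof}

\section{The existence of progressions in typical tilings}\label{sec_typ}

For a non-zero subspace $W\subset\R^d$, let $X_W$ be the set of tilings in $X$ that contain an $L$-progression for some $L$ with $W\subset\spa L$. Only countably many groups $L$ can occur here, since they are subgroups of $M$. We call a discrete group $L$ \emph{admissible for $W$} if $W\subset\spa L$ and $Q^kL\subset L$ for some $k\ge1$.

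\begin{thm}\label{thm_typ}
The following conditions are equivalent:
\begin{enumerate}
\item $X_W$ is not meagre;
\item $X_W=X$;
\item for some $L$ admissible for $W$, every tiling in $X$ is limit-periodic along $L$;
\item some $L$ admissible for $W$ has finitely many overlaps and acts with pure discrete spectrum.
\end{enumerate}
If $\calT$ has the Meyer property, they are also equivalent to $\mu(X_W)>0$.
\end{thm}

We divide the proof into four propositions.

\subsection{Progressions imply limit-periodicity and pure discrete spectrum}

\begin{prop}\label{prop_force}
Suppose that the tilings containing an $L_0$-progression form a non-meagre set. Then there are $K\ge1$ and a discrete group $L\supset L_0$ with $Q^KL\subset L$ such that
\begin{equation}\label{eq_force}
\omega^K(T)\cap\Per_L(\omega^K(\calS))\neq\emptyset\qquad\text{whenever }T\in\calS\in X.
\end{equation}
\end{prop}

\begin{proof}
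For a prototile $P$ and $n\in\N$, the set of tilings that contain $P+z+L_0$ for some $z\in B_n$ is closed. One of these sets has an interior point. It therefore contains a non-empty cylinder $[\calP_0]=\{\calS\in X\mid\calS\supset\calP_0\}$, where the finite patch $\calP_0$ may be taken to cover $\supp P+B_n$.

This cylinder is a finite union of the closed sets $\{\calS\in[\calP_0]\mid U+L_0\subset\calS\}$ with $U\in\calP_0$. One of them has non-empty relative interior, and so contains a smaller cylinder. We obtain a legal finite patch $\calP$ and a tile $U\in\calP$ such that, for $\calS\in X$ and $z\in\R^d$,
\begin{equation}\label{eq_P}
\calP+z\subset\calS\quad\Longrightarrow\quad U+z+L_0\subset\calS.
\end{equation}

By repetitivity, there is a $k$ such that $\omega^k(T)$ contains a translate of $\calP$ for every tile $T$. Suppose that $T+L'\subset\calS$ for some group $L'$, and let $\calP+z\subset\omega^k(T)$. Then $\omega^k(\calS)$ contains $\calP+z+Q^ky$ for every $y\in L'$. Applying \eqref{eq_P} to each of these copies gives
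\[
U+z+Q^kL'+L_0\subset\omega^k(\calS).
\]
Set $L^{(n)}=\sum_{j=0}^{n-1}Q^{kj}L_0$. By induction, starting from $L'=\{0\}$, the patch $\omega^{kn}(T)$ contains a tile whose translates by $L^{(n)}$ all lie in $\omega^{kn}(\calS)$. In particular $L^{(n)}\subset\Xi$, so $L^{(n)}$ is discrete. Since $M$ is finitely generated, $L^{(n+1)}=L^{(n)}$ for some $n\ge1$. We take $L=L^{(n)}$ and $K=kn$.
\end{proof}

\begin{prop}\label{prop_lp}
Let $L\ne\{0\}$ be discrete, with $Q^KL\subset L$ and \eqref{eq_force}. Then every tiling in $X$ is limit-periodic along $L$. Moreover, $L$ has finitely many overlaps and acts with pure discrete spectrum.
\end{prop}

\begin{proof}
Put $L_n=Q^{Kn}L$. Let $\theta>0$ be a lower bound for the proportion of the volume of $\omega^K(T)$ that one of its tiles occupies. Given $\calS\in X$ and $n$, write $\calS=\omega^{Kn}(\calS')$ with $\calS'\in X$. Call a tile of $\omega^{Kj}(\calS')$ good if it belongs to $\Per_{L_j}(\omega^{Kj}(\calS'))$.

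If $T$ is good, then all tiles of $\omega^K(T)$ are good. For any $T$, at least one tile of $\omega^K(T)$ is good, by \eqref{eq_force}. So for each $T\in\calS'$, the tiles of $\omega^{Kn}(T)$ that are not good occupy a proportion at most $(1-\theta)^n$ of its volume. Hence $\calS\setminus\Per_{L_n}(\calS)$ has density at most $(1-\theta)^n$ along every van Hove sequence. This proves limit-periodicity along $L$.

Let $E_n=\{\calS\mid\tau(\calS)\in\Per_{L_n}(\calS)\}$. The density bound and Fubini's theorem give $\mu(E_n)\ge1-(1-\theta)^n$. The function $\tau1_{E_n}$ is $L_n$-invariant and tends to $\tau$. By Lemma \ref{lem_erg}(3), the spectrum is pure discrete.

Finally, let $(T+y,S)$ be an $L$-overlap with $T,S\in\calT$. By \eqref{eq_force}, some $U\in\Per_L(\calT)$ lies within a uniformly bounded distance of $T$. Then $U+y$ is a tile of $\calT$ within a bounded distance of $S$. By FLC, there are finitely many possibilities for the pairs $(T,U)$ and $(U+y,S)$ up to translation. The same is then true of $(T+y,S)$.
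\end{proof}

\subsection{Pure discrete spectrum and finitely many overlaps imply progressions}

The next proof adapts the coincidence arguments of \cite{Sol,LMS,Lee} to the action of a subgroup.

\begin{prop}\label{prop_conv}
Let $L\ne\{0\}$ be discrete with $QL\subset L$. Suppose that $L$ has finitely many overlaps and acts with pure discrete spectrum. Then there is a finite-index subgroup of $L$ along which every tiling in $X$ has a progression.
\end{prop}

\begin{proof}
Fix $T\in\calT$ and $y\in L$. For each $n$, the tile $T+ny$ overlaps some $S_n\in\calT$. Two of the pairs $(T+ny,S_n)$ are translates of each other, so a positive multiple of $y$ lies in $\Xi$. Thus the group $L'$ generated by $L\cap\Xi$ has finite index in $L$. It satisfies $QL'\subset L'$. Since the eigenfunctions span a dense subspace, Lemma \ref{lem_erg}(2) gives
\begin{equation}\label{eq_rigid}
\|\tau(\cdot+Q^ny)-\tau\|_2\to0\qquad(y\in L').
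\end{equation}

We claim that every $L'$-overlap $(T+y,S)$ leads to a coincidence. Suppose that one does not. Let $C$ be the set of $\calS$ such that the tiles of $\calS+y$ and $\calS$ at the origin contain it in their interiors and form a translate of this overlap. The set $C$ is open and non-empty. For almost every $\calS\in C$, the tiles $\tau(\omega^n(\calS)+Q^ny)$ and $\tau(\omega^n(\calS))$ are distinct and form an $L$-overlap. As there are finitely many overlaps, their codes are at distance at least some fixed $\eta>0$. Since $\omega$ preserves $\mu$, the norm in \eqref{eq_rigid} is at least $\eta\,\mu(C)^{1/2}$ for all $n$. This contradiction proves the claim.

Let $N$ be the number of $L'$-overlaps up to translation. Choose $n_0$ such that each of them gives a coincidence after $n_0$ steps. Take $S_0\in\calS\in X$. List the tiles of $\bigcup_{y\in L'}(\calS+y)$ that overlap $S_0$ as $U_1,\dots,U_N$, with repetitions if necessary.

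We choose $S_j\in\omega^{n_0}(S_{j-1})$ inductively. If $S_{j-1}$ overlaps a tile of $\omega^{(j-1)n_0}(U_j)$, these two tiles form an $L'$-overlap, and we choose $S_j$ so that $S_j\in\omega^{jn_0}(U_j)$. Otherwise we choose $S_j$ arbitrarily. With $n=Nn_0$, the tile $S_N$ belongs to $\omega^n(U_j)$ whenever it overlaps a tile of that patch.

For each $y\in L'$, some tile of $\omega^n(\calS+y)$ overlaps $S_N$, and it descends from one of the $U_j$. Hence $S_N\in\omega^n(\calS)+Q^ny$ for all $y\in L'$. So $\omega^n(\calS)$ contains a $Q^nL'$-progression. The number $n$ does not depend on $\calS$, and $\omega^n$ is onto.
\end{proof}

\subsection{Progressions with positive probability}

We use the Skolem--Mahler--Lech theorem \cite[Section 2.1]{EPSW} in the following form. A rational linear recurrence sequence, whose characteristic roots are non-zero and have no root of unity as a quotient of two distinct ones, either vanishes identically or has finitely many zeros.

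\begin{prop}\label{prop_meas}
Suppose that the tilings containing an $L_0$-progression have positive measure. Then, for some $k$, the group $L=\sum_{j\ge0}Q^{kj}L_0\subset\Gamma$ acts with pure discrete spectrum.
\end{prop}

\begin{proof}
By Theorem \ref{thm_non}, $L_0\subset\Gamma$. After replacing $\omega$ by a power, no quotient of distinct eigenvalues of $Q$ is a root of unity, and we take $k=1$. Let $x\in L_0$. Applying the Skolem--Mahler--Lech theorem to rational linear functionals on $\Q\Gamma$, we see that every infinite subset of $\{Q^nx\mid n\ge0\}$ has the same rational span as the whole set.

Let $\Pi_n$ and $\Pi$ be the spectral projections of the $\R^d$-action for the sets
\[
R_n=\{\xi\mid\langle\xi,Q^nL_0\rangle\subset\Q\},\qquad R=\bigcap_nR_n=\{\xi\mid\langle\xi,L\rangle\subset\Q\}.
\]
A point that lies in infinitely many $R_n$ lies in $R$. So $\Pi_n\to\Pi$ strongly, by dominated convergence.

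The set $E=\{\calS\mid\tau(\calS)\in\Per_{L_0}(\calS)\}$ has positive measure, since countably many of its translates cover the tilings with an $L_0$-progression. For almost every $\calS\in E$, the function $\tau$ is constant on $\omega^n(\calS)+Q^nL_0$. Now $\Pi_n$ is the strong limit, as $j\to\infty$, of the projections onto the $j!\,Q^nL_0$-invariant functions. By the mean ergodic theorem, $(\Pi_n\tau)\circ\omega^n=\tau\circ\omega^n$ almost everywhere on $E$. Therefore
\[
\int_E\|\tau-\Pi\tau\|^2\circ\omega^n\,d\mu\le\|\Pi_n\tau-\Pi\tau\|_2^2\to0.
\]
By Lemma \ref{lem_erg}(1), the left-hand side tends to $\mu(E)\|\tau-\Pi\tau\|_2^2$. So $\tau=\Pi\tau$ is a limit of $j!\,L$-invariant functions, and Lemma \ref{lem_erg}(3) applies.
\end{proof}

\begin{proof}[The proof for Theorem \ref{thm_typ}]
If (1) holds, then Proposition \ref{prop_force} applies to some $L_0$ whose span contains $W$. Proposition \ref{prop_lp} then gives (3) and (4). The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear. Proposition \ref{prop_conv}, applied to a power of $\omega$, gives (4)$\Rightarrow$(2).

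Condition (2) implies $\mu(X_W)>0$. Under the Meyer property, $\mu(X_W)>0$ implies (4), by Proposition \ref{prop_meas} and Lemma \ref{lem_meyer}.
\end{proof}

\begin{rem}\label{rem_onesided}
One-sided progressions give nothing new for typical tilings. Fix $x\in\Xi\setminus\{0\}$. Let $Z$ be the set of $\calS$ with $\tau(\calS)+\N x\subset\calS$ and $\tau(\calS)-x\notin\calS$. The sets $Z+nx$ are pairwise disjoint, so $\mu(Z)=0$. Hence the tilings with a one-sided progression that does not extend to a two-sided one form a null set. This set is a countable union of closed sets, so it is also meagre.
\end{rem}

\begin{ex}
Let $Q$ be multiplication by $2+i$ in the complex plane. No power of $Q$ has an invariant line, so every admissible group is a lattice. If every tiling of the hull contains a progression of rank one, then $\calT$ is limit-periodic.
\end{ex}

\begin{ex}
Let $\calT$ be a table tiling. It is non-periodic, and its return vectors lie in $\Z^2$. Cut each domino into two unit squares, labelled as left, right, lower or upper halves. The substitution becomes a $2\times2$ block substitution that permutes the four labels at each position; see \cite{BGG}.

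Let $y\in\Z^2\setminus\{0\}$. The tilings $\calT$ and $\calT+y$ differ at some square. So, for arbitrarily large $n$, the tilings $\calT$ and $\calT+2^ny$ differ at every square of some $2^n\times2^n$ block. Hence $\Per_{\Z y}(\calT)$ is not relatively dense, and \eqref{eq_force} fails for every $L\neq\{0\}$. By Proposition \ref{prop_force}, Theorem \ref{thm_typ} and Remark \ref{rem_onesided}, the tilings of the hull that contain any infinite progression, one-sided or two-sided, form a meagre set of measure zero.
\end{ex}

\section{The conclusion for full-rank progressions}\label{sec_full}

We can now state the result for all self-affine tilings.

\begin{thm}\label{thm_main}
Let $\calT$ be a self-affine tiling of $\R^d$ with expansion map $Q$.
\begin{enumerate}
\item If $p_Q$ does not have integer coefficients, in particular if $\det Q$ is irrational, then $\calT$ has no full-rank progression and is not limit-periodic.
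\item If $\det Q$ is rational, then the following conditions are equivalent:
\begin{enumerate}
\item $\calT$ has a full-rank progression;
\item $\calT$ is limit-periodic;
\item $\calT$ has pure discrete spectrum.
\end{enumerate}
When they hold, the return vectors generate a lattice.
\end{enumerate}
\end{thm}

It remains to supply one arithmetic step. The first half of its proof is a Pisot-type argument, close in spirit to the proof by Lee and Solomyak \cite{LS} that pure discrete spectrum implies the Meyer property.

\begin{prop}\label{prop_lattice}
If $\calT$ has pure discrete spectrum and $\det Q\in\Q$, then $M$ is a lattice.
\end{prop}

\begin{proof}
Let $\pi\colon\R^m\to\R^d$ be the linear extension of $\phi^{-1}\colon\Z^m\to M$. It is onto, it is injective on $\Q^m$, and $\pi A=Q\pi$. The matrix $A$ is invertible over $\Q$, because $Q$ is injective. The subspace $V=\pi^t(\R^d)=(\ker\pi)^\perp$ is invariant under the transpose $A^t$, which acts on it as $Q^t$. It lies in no proper rational subspace of $\R^m$. Let
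\[
V^s=\{v\in\R^m\mid(A^t)^nv\to0\},\qquad R=\spa_\R\bigl(\Z^m\cap(V\oplus V^s)\bigr).
\]
The subspace $R$ is rational and $A^t$-invariant. The spectra of $A^t$ on $V$ and on $V^s$ are disjoint, so $R=(R\cap V)\oplus(R\cap V^s)$.

Let $y\mapsto e^{2\pi i\langle\xi,y\rangle}$ be an eigenvalue for $\R^d$. By Lemma \ref{lem_erg}(2), we have $(A^t)^n\pi^t\xi=z_n+\e_n$ with $z_n\in\Z^m$ and $\e_n\to0$. The integer vectors $z_{n+1}-A^tz_n=A^t\e_n-\e_{n+1}$ tend to $0$, so they vanish for large $n$. For such $n$ we get $\e_n\in V^s$ and $z_n\in R$. Hence $(A^t)^n\pi^t\xi\in R$, and so $\pi^t\xi\in R$.

These vectors $\xi$ span $\R^d$. Otherwise a whole line would act trivially on $L^2(\mu)$, whereas no small non-zero translation fixes $\tau$. Therefore $V\subset R$. It follows that $R=\R^m=V\oplus V^s$.

Counted with multiplicity, the eigenvalues of $A$ are thus the eigenvalues $\lambda_1,\dots,\lambda_d$ of $Q$, together with numbers of modulus less than $1$. An automorphism of $\overline\Q$ sends $\lambda_1,\dots,\lambda_d$ to $d$ eigenvalues of $A$ whose product is again $\det Q$. Any other choice of $d$ eigenvalues has a product of smaller modulus. So every automorphism permutes the $\lambda_i$, and $p_Q$ has rational coefficients.

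Now $p_Q(A)$ is a rational matrix, and $\pi\,p_Q(A)=p_Q(Q)\,\pi=0$. Hence $p_Q(A)=0$, so that $V^s=\{0\}$ and $m=d$. Since $M$ spans $\R^d$, it is a lattice.
\end{proof}

\begin{proof}[The proof for Theorem \ref{thm_main}]
A limit-periodic tiling has a full-rank progression. If there is such a progression, then $\Gamma$ is a $Q$-invariant lattice by Theorem \ref{thm_non}, so $p_Q$ has integer coefficients. This proves (1), and also (b)$\Rightarrow$(a).

If (a) holds, then every tiling in $X$ has a full-rank progression. Theorem \ref{thm_typ} with $W=\R^d$ gives (b) and (c).

If (c) holds, then $M$ is a lattice by Proposition \ref{prop_lattice}. It is $Q$-invariant, it acts with pure discrete spectrum, and it has finitely many overlaps by Lemma \ref{lem_meyer}. Theorem \ref{thm_typ} gives (a).
\end{proof}

\section{The undecidability of rank-one progressions}\label{sec_und}

A \emph{block substitution} has labelled unit cubes as prototiles and a diagonal expansion map with integer entries. If it is primitive, some power of it has a repetitive fixed point, whose hull we call the hull of the substitution. For these substitutions, the existence of a full-rank progression is decidable by Theorem \ref{thm_main} and the overlap algorithm \cite{Sol,AL}. For $d=1$, both problems below are decidable as well \cite{DG}.

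\begin{thm}\label{thm_und}
\begin{enumerate}
\item No algorithm decides, given a primitive block substitution in $\R^3$, whether some tiling in its hull contains an infinite progression.
\item No algorithm decides, given a primitive block substitution in $\R^2$, a tile $T$ and a non-zero return vector $x$, whether $\{T+kx\mid 0\le k\le n\}$ is legal for all $n$.
\end{enumerate}
\end{thm}

Both proofs use two coordinates that are expanded at different rates. Along a diagonal progression, the substitution then reads one digit sequence at the positions $j$ and $2j$ at once. The use of doubling to obtain undecidability goes back to R.~M.~Robinson \cite{Rob}.

We specify substitutions by functions $u$ on $\N^d$ with finitely many values, called letters. Suppose that $u(Qz+e)$ is determined by $u(z)$ and $e$, for each \emph{digit} $e\in\N^d\cap Q[0,1)^d$. This defines a block substitution, and its letters can be listed by iterating it on $u(0)$. The letter $u(0)$ occurs in its own image. So the substitution is primitive if $u(0)$ can be reached from every letter by appending digits. Its legal patches are then those that occur in $u$.

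Let $s(a)$ be the sum of the binary digits of $a\in\N$, and let $\Z_2$ denote the $2$-adic integers. The next lemma forces a progression to follow the diagonal. It is proved in the Appendix.

\begin{lem}\label{lem_digit}
Let $p>0$ and $q$ be integers. Suppose that, for an unbounded set of $N$, there are integers $a^{(N)},b^{(N)}$ such that
\[
s(a^{(N)}+np)-s(b^{(N)}+nq)\pmod 3
\]
is defined and constant for $|n|\le N$. Suppose also that $a^{(N)}\to a$ and $b^{(N)}\to b$ in $\Z_2$. Then $p=2^ip'$ and $q=2^{i'}p'$ for one odd number $p'$, and the binary digits of $a$ and $b$ satisfy $a_{j+i}=b_{j+i'}$ for all $j\ge0$.
\end{lem}

\subsection{Progressions with an unspecified difference}

Let $\Theta$ be a finite set of pentagons. Each $t\in\Theta$ has five colours, written $\mathrm{up}(t)$, $\mathrm{left}(t)$, $\mathrm{right}(t)$, $\mathrm{down}_0(t)$ and $\mathrm{down}_1(t)$. We say that $\Theta$ \emph{tiles} if there is a sequence $(t_j)_{j\ge1}$ in $\Theta$ such that
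\begin{itemize}
\item $\mathrm{up}(t_{2j+i})=\mathrm{down}_i(t_j)$ for $i=0,1$, and
\item $\mathrm{right}(t_j)=\mathrm{left}(t_{j+1})$ unless $j+1$ is a power of $2$.
\end{itemize}
The indices describe the region below one pentagon in the binary tessellation of the hyperbolic plane. This region contains a copy of every finite part of the tessellation. By compactness, $\Theta$ tiles if and only if it admits a valid tiling of the whole tessellation. Kari proved that this is undecidable \cite{Kari}; see also \cite{ABM}.

Choose a power $B\ge2$ of $2$ and a surjection $\sigma\mapsto(t(\sigma),f(\sigma))$ from $\{0,\dots,B-1\}$ onto $\Theta\times\{0,1\}$. We call $f(\sigma)$ the flag of $\sigma$. Let $H$ be the $\mathbb F_2$-vector space with basis $[\kappa,f]$, where $\kappa$ is a colour and $f\in\{0,1\}$. Define
\begin{gather*}
\beta_0(\sigma)=[\mathrm{down}_0(t(\sigma)),f(\sigma)],\qquad\beta_1(\sigma)=[\mathrm{down}_1(t(\sigma)),0],\\
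\alpha(\sigma,\sigma')=\begin{cases}[\mathrm{up}(t(\sigma)),f(\sigma)]&\text{if }f(\sigma')=1\text{ or }\mathrm{right}(t(\sigma))=\mathrm{left}(t(\sigma')),\\0&\text{otherwise.}\end{cases}
\end{gather*}
Indices of $\beta$ are read modulo $2$. For a sequence $(c_j)$ of base-$B$ digits, consider the condition
\begin{equation}\label{eq_tree}
\alpha(c_j,c_{j+1})=\beta_j(c_{\lfloor j/2\rfloor}).
\end{equation}

\begin{lem}\label{lem_tree}
If $\Theta$ tiles, then some sequence $(c_j)_{j\ge1}$ satisfies \eqref{eq_tree} for all $j\ge2$. If some sequence satisfies \eqref{eq_tree} for all large $j$, then $\Theta$ tiles.
\end{lem}

\begin{proof}
For the first claim, choose $c_j$ with $t(c_j)=t_j$, and with flag $1$ exactly when $j$ is a power of $2$.

For the second, fix a large $h$ and consider the tree with rows $2^nh\le j<2^n(h+1)$, $n\ge0$. Since $\beta_j$ never vanishes, \eqref{eq_tree} makes the vertical colours match. It also shows that right children have flag $0$ and that left children inherit the flag of their parent. So the flag is $0$ except possibly at the first index of each row. As the values of $\alpha$ in \eqref{eq_tree} are non-zero, the horizontal colours match within each row.
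\end{proof}

\begin{proof}[The proof for Theorem \ref{thm_und}(1)]
For $(a,b,c)\in\N^3$, let $a_j,b_j$ be the binary digits of $a,b$, and let $c_j$ be the base-$B$ digits of $c$. Define $u(a,b,c)$ to be
\[
\Bigl(c_0,\ \ s(c)\bmod3,\ \ (s(a)-s(b))\bmod3,\ \ \sum_{j\ge0}a_j\alpha(c_j,c_{j+1})+\sum_{j\ge0}b_j\beta_j(c_{\lfloor j/2\rfloor})\Bigr).
\]
Let $Q=\diag(2,4,B)$. Appending the digit $(a',b_0'+2b_1',c')$ replaces the first entry $c_0$ by $c'$. To the other three entries it adds
\[
s(c'),\qquad a'-b_0'-b_1',\qquad a'\alpha(c',c_0)+b_0'\beta_0(c')+b_1'\beta_1(c').
\]
So $u$ defines a block substitution, computable from $\Theta$.

To check primitivity, let a digit word $w$ lead from the letter $u(0)=0$ to a given letter. On letters with first entry $0$, the word $w0$ acts by adding a fixed element of the group $(\Z/3\Z)^2\times H$. This group has exponent $6$, so $(w0)^6$ leads from $0$ back to $0$. Thus $0$ can be reached from the given letter.

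We show that the hull contains a progression if and only if $\Theta$ tiles. Suppose first that $\Theta$ tiles, and let $J\ge3$. Choose $c\in\N$ with $c_0=0$, with $c_1,\dots,c_J$ as in Lemma \ref{lem_tree}, and with higher digits such that $3$ divides $s(c)$. By \eqref{eq_tree}, we have $u(4n,4n,c)=0$ whenever $0\le 4n<2^J$. So there are arbitrarily long progressions with difference $(4,4,0)$, and the hull contains an infinite one.

Conversely, suppose that the hull contains a progression with difference $x=(p,q,r)\in\Z^3\setminus\{0\}$. For each $N$ there is a point $z^{(N)}\in\N^3$ such that $u(z^{(N)}+nx)$ is defined and constant for $|n|\le N$. Along a subsequence, $z^{(N)}\to(a,b,c)\in\Z_2^3$.

If $r\ne0$, then Lemma \ref{lem_digit}, applied to the second entry of $u$ with the pair $(|r|,0)$, gives a contradiction. So $r=0$. We next apply the lemma to the third entry, changing the sign of $x$ or exchanging the roles of $a$ and $b$ if necessary. It shows that, up to the sign of $x$, we have $p=2^ip'$ and $q=2^{i'}p'$ with $p'>0$ odd. It also gives a $y\in\Z_2$ with $y_j=a_{j+i}=b_{j+i'}$ for all $j\ge0$. Put
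\[
\gamma_j=\alpha(c_{j+i},c_{j+i+1})+\beta_{j+i'}(c_{\lfloor(j+i')/2\rfloor})\qquad(j\ge0).
\]

For $z\in\Z_2\setminus\{-p',\dots,-1\}$, adding $p'$ changes finitely many binary digits of $z$, and these changes are locally constant in $z$. So
\[
D(z)=\sum_j\bigl((z+p')_j-z_j\bigr)\gamma_j
\]
is a locally constant function on this set. If $z=y+np'$ belongs to the set, then for large $N$ the value $D(z)$ is the difference between the fourth entries of $u$ at $z^{(N)}+(n+1)x$ and at $z^{(N)}+nx$. Hence $D(z)=0$. Since $y+p'\Z$ is dense in $\Z_2$, the function $D$ vanishes identically. Thus $\Phi(z)=\sum_jz_j\gamma_j$ has period $p'$ on $\N$.

Choose $k\ge1$ with $2^k\equiv1\pmod{p'}$. Then $\gamma_{j+k}=\Phi(2^{j+k})=\Phi(2^j)=\gamma_j$. The number $z=2^j\sum_{l=0}^{p'-1}2^{kl}$ is divisible by $p'$, so
\[
0=\Phi(z)=p'\gamma_j=\gamma_j\qquad(j\ge0).
\]
This says that the shifted sequence $(c_{j+i'-i})_j$ satisfies \eqref{eq_tree} for all large $j$. By Lemma \ref{lem_tree}, $\Theta$ tiles.
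\end{proof}

\subsection{Progressions with a given difference}

We use queue machines of the following form. The symbols are $1,\dots,B-1$, where $B$ is a power of $2$, and initially $a_2=a_3=1$. At step $j=2,3,\dots$, a deterministic finite control reads $a_j$, changes its state, and writes $a_{2j}$ and $a_{2j+1}$.

The halting problem for these machines is undecidable. Indeed, a queue that removes one symbol and appends at most two at each step can simulate a Turing machine, by rewriting one configuration into the next in each pass. To append exactly two symbols, we pad with a blank symbol, which is later rewritten as two blanks without a change of state.

\begin{proof}[The proof for Theorem \ref{thm_und}(2)]
Let $Q=\diag(B,B^2)$. We now write $a_j,b_j$ for the base-$B$ digits of $a,b\in\N$, and we identify the $j$th digit of $(a,b)$ with $e_j=(a_j,b_{2j},b_{2j+1})$. Given a machine, let $\mathcal K$ be the set of words $e_J\cdots e_1e_0$ such that
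\begin{itemize}
\item $e_0=(0,0,0)$, and the last two entries of $e_1$ equal $1$;
\item $e_2,\dots,e_J$ list the symbols read and written in a sequence of moves of the finite control from the initial state to the halting state.
\end{itemize}
This language is regular. Take the minimal automaton for the words that have a suffix in $\mathcal K$. The zero digit occurs in a word of $\mathcal K$ only at its end. So after a zero digit, the automaton is in an accepting state or in its initial state, and the initial state is not accepting. Set
\[
u(a,b)=\bigl(e_0,\ \text{the state after reading }\cdots e_2e_1e_0,\ (s(a)-s(b))\bmod3\bigr).
\]
This defines a block substitution. It is primitive, because the digit $(1,0,0)$ raises the last entry by one and two zero digits reset the first two entries. Let $T$ be the tile with label $u(0,0)$, and let $x=(B^2,B^2)$. Since $u(B^2,B^2)=u(0,0)$, this is a return vector.

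If the machine does not halt, no point with $a=b$ is accepted. Hence $u(nx)=u(0,0)$ for all $n\in\N$.

Suppose that the machine halts at step $J$ and that $T$ has arbitrarily long progressions with difference $x$. By Lemma \ref{lem_digit}, there are arbitrarily long ones whose middle points satisfy $a_j=b_j$ for $2\le j\le2J+1$. After adding $nx$ for a suitable $0\le n<B^{2J}$, these common digits spell the halting run. At that point $e_0$ is the zero digit and the state is accepting, so the letter is not $u(0,0)$. This is a contradiction.

Thus the progressions are all legal if and only if the machine does not halt.
\end{proof}

\section{Further questions}\label{sec_q}

In Theorem \ref{thm_typ}, the equivalence with $\mu(X_W)>0$ is proved only under the Meyer property. In general, Proposition \ref{prop_meas} gives pure discrete spectrum for an admissible group, but we have not shown that this group has finitely many overlaps. We do not know whether the finiteness assumption in condition (4) is redundant for subgroups of $\Gamma$. For lattices it is, by Theorem \ref{thm_main}.

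The bound $r(Q)$ in Theorem \ref{thm_non} is attained by products. We do not know whether it is attained for every $Q$ that is the expansion map of some self-affine tiling. Finally, Theorem \ref{thm_und}(1) uses three dimensions, and the corresponding problem in the plane remains open.

\section{Appendix}

\subsection{The proof for Lemma \ref{lem_erg}}

\begin{proof}
(1) Since $\omega$ preserves $\mu$, it suffices by approximation to show that $\int G\cdot(F\circ\omega^n)\,d\mu\to\int G\,d\mu\int F\,d\mu$ for continuous $F$ and $G$. By invariance, the integral equals the average over $z\in B_\delta$ of
\[
\int G(\calS+z)F(\omega^n(\calS)+Q^nz)\,d\mu(\calS).
\]
For small $\delta$, replacing $G(\calS+z)$ by $G(\calS)$ causes an error that is small uniformly in $n$. The ellipsoids $Q^nB_\delta$ form a van Hove sequence, so the averages of $F$ over them converge uniformly to $\int F\,d\mu$.

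(2) It suffices to treat $y\in L\cap\Xi$. Let $C$ be the non-empty open set of $\calS$ such that $\calS$ and $\calS+y$ share a tile with the origin in its interior. For $\calS\in C$, the tilings $\omega^n(\calS)$ and $\omega^n(\calS)+Q^ny$ agree on balls about the origin whose radii tend to infinity. Hence
\[
\int_C|f(\omega^n(\calS)+Q^ny)-f(\omega^n(\calS))|^2\,d\mu(\calS)\to0
\]
for continuous $f$, and by approximation for all $f\in L^2(\mu)$. For an eigenfunction, the left-hand side equals $|\chi(Q^ny)-1|^2\int_C|f|^2\circ\omega^n\,d\mu$. By (1), the last integral tends to $\mu(C)\|f\|_2^2>0$.

(3) The $\sigma$-algebras of $j!\,L$-invariant sets increase with $j$. They generate a translation-invariant $\sigma$-algebra for which $\tau$ is measurable. This is therefore the whole Borel $\sigma$-algebra modulo null sets. So the $j!\,L$-invariant functions, for $j\ge1$, are dense in $L^2(\mu)$. For each $j$, the group $L$ acts on them through a finite abelian group, and hence they are sums of eigenfunctions.
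\end{proof}

\subsection{The proof for Lemma \ref{lem_digit}}

\begin{proof}
We have $s(a+2^ih)=s(a\bmod2^i)+s(\lfloor a/2^i\rfloor+h)$. So we may discard the lowest digits and assume that $p$ is odd and that $q$ is odd or zero. We must then prove that $p=q$ and $a=b$.

Let $v$ be the $2$-adic valuation, so that $s(h+1)-s(h)=1-v(h+1)$. Define the subsets
\[
R_a=\{-(a+k)/p\mid1\le k\le p\},\qquad R_b=\{-(b+k)/q\mid k\in I\}
\]
of $\Z_2$. Here $I=\{1,\dots,q\}$ if $q>0$, $I=\{q+1,\dots,0\}$ if $q<0$, and $I=\emptyset$ if $q=0$. Compare the terms with indices $n$ and $n+1$ in the hypothesis, and let $N\to\infty$. For each integer $n\notin R_a\cup R_b$, we obtain
\[
\sum_{\rho\in R_a}v(n-\rho)-\operatorname{sgn}(q)\sum_{\rho\in R_b}v(n-\rho)\equiv p-q\pmod3.
\]

Fix $\rho\in R_a\cup R_b$. As $n$ ranges over the integers that are $2$-adically close to $\rho$, the valuation $v(n-\rho)$ takes every large value, while the terms for the other points stay constant. So the total coefficient of $v(n-\rho)$ is divisible by $3$. This coefficient lies in $\{-1,0,1,2\}$, and hence it is $0$. It follows that $q>0$ and $R_a=R_b$. Comparing the cardinalities of these sets gives $p=q$, and comparing the sums of their elements gives $a=b$.
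\end{proof}

\end{document}
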